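# A short proof that cooperative Boolean networks can have generically long attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Just and Malicki proved that for every $c<2$ and all large $N$ there is a network of $N$ COPY, AND and OR nodes, with in- and out-degrees at most two, in which an arbitrarily large fraction of all trajectories merge and enter a cycle of length greater than $c^N$. We give a short, self-contained proof. The network is a single feedback shift register that is overwritten once and then left to run. The analysis uses Chebyshev's inequality and a telescoping sum.

## 1. The theorem

In this paper a *network* is a finite set of Boolean nodes, updated simultaneously at each time step. Each node $w$ has a rule of one of the forms
$$w\leftarrow u\quad(\text{COPY}),\qquad w\leftarrow u\wedge v,\qquad w\leftarrow u\vee v ,$$
and each node is read by at most two nodes, one of which may be itself. For example, the second rule means $w(t+1)=u(t)\wedge v(t)$. Negations and constants are not allowed. These are exactly the *bi-quadratic cooperative* Boolean networks of [1]. Probabilities refer to a uniformly random state at time $0$.

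An $N$-node network is *$p$-$c$-chaotic* if with probability greater than $p$ its trajectory enters a cycle of length greater than $c^N$. It is *$p$-coalescent* if with probability greater than $p$ the trajectories of two independent initial states are equal at some time.

**Theorem** (Just and Malicki [1, Theorem 3.1]). *Let $0<p<1<c<2$. For all sufficiently large $N$ there is an $N$-node network that is $p$-$c$-chaotic and $p$-coalescent.*

### Previous work

Enciso and Just [3, 4] constructed networks having *some* cycle of length greater than $c^N$. They run a counter on a circular tape of constant-weight words, started from a prepared state. The difficulty in the Theorem is that the initial state is random, and that most trajectories must reach the same cycle in the same phase.

The only earlier proof I know is in Sections 4–10 of [1], and the sequel [2] builds on that construction. It runs on the order of $\sqrt N$ counters with different moduli. It relies on the Ajtai–Komlós–Szemerédi sorting network [5] and on a lower bound of Farhi for least common multiples.

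### What is new

The contribution is a simpler proof of the full Theorem. It rests on two changes.

1. **The counter needs no clock or control state.** It is a recurrence $\sigma_{s+n}=G(\sigma_s,\sigma_{s+1})$ over a fixed alphabet, and it reaches a long cycle from a *constant* initial word. Carries are stored in the digits, so the delay of the circuit computing $G$ is harmless.
2. **The random tape is erased unconditionally.** One pulse of length $n$ writes the constant word. It costs $4n+O(1)$ nodes, a small fraction of a tape of length $n$ and large constant width.

As a result, we only need circuits for two fixed functions, and disjunctive normal form suffices for both.

| Task | In [1] | Here |
|---|---|---|
| Long period | many modular counters and an lcm estimate | one recurrence and a telescoping sum |
| Arithmetic | growing circuits with size and depth bounds | one fixed lookup table |
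| Scheduling | a self-starting clock supplying the moduli | none |
| Initialization | detecting "crude" words and tagging corrupted cells | overwriting every cell once |
| Start signal | AKS sorting network | one fixed threshold formula |

The construction also gives explicit rates, which are not stated in [1]; see Section 4.

Several ingredients are borrowed. The tape of constant-weight words with a marker is from [3], and Lemma 1 is a standard fact used in both [1] and [3]. Two ideas are from [1, Section 10]: obtaining a one-time signal from a drop in density from $1/2$ to $1/4$, and forcing a word by a dual pair of signals. Storing carries in redundant digits is the classical carry-save technique [6]. No result of these works is assumed below.

## 2. Three lemmas

### Circuits

A *formula* is an expression built from variables using binary $\wedge$ and $\vee$.

**Lemma 1.** *For every tuple $h$ of formulas there are an integer $d\ge1$ and an acyclic circuit of COPY, AND and OR nodes such that*
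$$\mathrm{output}(t+d)=h(\mathrm{input}(t))\qquad(t\ge0)$$
*for every input sequence and every initial state of the circuit. The circuit reads each external input at most once, each of its own nodes at most twice, and none of its output nodes.*

*Proof.* For each variable, take a binary tree of COPY nodes whose root reads that input and which has one leaf for each occurrence of the variable in $h$. Give each connective in $h$ a node that reads its two arguments. Every path from an input to an output passes through exactly one leaf, and every leaf lies on exactly one such path. By replacing the leaves with chains of COPY nodes, we can therefore give all these paths the same length $d$. ∎

### The counter

Let $q\ge2$, and let $\Sigma=\{0,1,\dots,q\}\cup\{\#\}$, where $\#$ is a marker. Put $e(x)=1$ if $x\in\{q,\#\}$ and $e(x)=0$ otherwise. We think of $e(x)$ as the carry emitted by $x$. Define $G:\Sigma^2\to\Sigma$ by
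$$
G(x,y)=\begin{cases}
x-q\,e(x)+e(y)&\text{if }x\ne\#,\\
\#&\text{if }x=\#,\ y\neq\#,\\
0&\text{if }x=y=\#.
\end{cases}
$$
The map $G$ is onto, since $G(x,0)=x$ for $x\ne q$ and $G(q-1,q)=q$.

**Lemma 2.** *Let $n\ge2$, and define*
$$\sigma_0=\dots=\sigma_{n-1}=\#,\qquad \sigma_{s+n}=G(\sigma_s,\sigma_{s+1})\quad(s\ge0).\tag{1}$$
*If $P\ge1$ and $\sigma_{s+P}=\sigma_s$ for all large $s$, then $q^{n-1}$ divides $P$.*

*Proof.* Cut the sequence into rows $(\sigma_{jn},\dots,\sigma_{jn+n-1})$, $j\ge0$. Row 1 is $(0,\dots,0,\#)$, since its first $n-1$ entries are $G(\#,\#)$ and its last is $G(\#,0)$. By induction, every later row also consists of $n-1$ integers followed by $\#$.

Fix a large $J$, and count the carries in column $i$ over $P$ consecutive rows:
$$C_i=\sum_{j=J}^{J+P-1}e(\sigma_{jn+i})\qquad(0\le i\le n-1).$$
Then $C_{n-1}=P$. For $i\le n-2$ and $j\geq 1$ we have
$$\sigma_{(j+1)n+i}-\sigma_{jn+i}=e(\sigma_{jn+i+1})-q\,e(\sigma_{jn+i}).$$
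Sum over $J\le j<J+P$. The left side telescopes to $0$ by periodicity, so $C_{i+1}=qC_i$. Hence $P=q^{n-1}C_0$. ∎

For example, with $q=2$ and $n=3$ the rows are `###`, `00#`, `01#`, `02#`, `11#`, `12#`, `21#`, `02#`, and so on.

### The timer

**Lemma 3.** *For every $\delta>0$ there is a constant $K_0$ with the following property. For every $n\ge1$ there are a network with $2n+K_0$ nodes, a node $a$ that no node reads, and a time $T$, such that with probability greater than $1-\delta$:*

- *$a(t)=1$ for $T\le t<T+n$, and $a(t)=0$ for all $t\ge T+n$;*
- *all nodes are $0$ from some time on.*

*Proof.* Fix an integer $m>\max(1,28/\delta)$. Take a ring of $2m$ nodes with rules
$$u_i\leftarrow u_i\wedge v_{i-1},\qquad v_i\leftarrow u_i\qquad(i\in\mathbb Z/m\mathbb Z).$$
The sum $S(t)=\sum_i u_i(t)$ is nonincreasing in $t$. Also $S(0)$ and $S(1)$ are binomial with $m$ trials and success probabilities $1/2$ and $1/4$. By Chebyshev's inequality, the event
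$$S(0)\ge 3m/8>S(1)\tag{2}$$
fails with probability at most $16/m+12/m<\delta$. Assume from now on that (2) holds.

The condition $\sum_i v_i\ge3m/8$ is expressed by a formula, namely the OR of all ANDs of $\lceil3m/8\rceil$ distinct variables $v_i$. Attach its circuit from Lemma 1, with delay $d_0$ and output $z_1$. Since $\sum_i v_i(t+1)=S(t)$, we get $z_1(d_0+1)=1$ and $z_1(t)=0$ for all $t\ge d_0+2$.

To stretch this pulse, add the nodes
$$z_j'\leftarrow z_j,\qquad z_{j+1}\leftarrow z_j\vee z_j'\qquad(1\le j<n).$$
Then $z_{j+1}(t)=z_j(t-1)\vee z_j(t-2)$ for $t\ge2$. By induction on $j$,
$$z_j(t)=1\ \text{ for } d_0+j\le t<d_0+2j,\qquad z_j(t)=0\ \text{ for } t\ge d_0+2j .$$
Take $a=z_n$ and $T=d_0+n$. Every node is read at most twice, and the number of nodes is $2n$ plus a constant depending only on $m$.

Finally, (2) implies that some $u_i(1)$ is $0$. A zero at $u_i$ is permanent and spreads to $u_{i+1}$ in two steps, so the whole ring becomes $0$. The remaining nodes form an acyclic circuit fed by the ring, so they become $0$ too. ∎

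Exchanging $\wedge$ and $\vee$ in this network gives the *dual timer*, whose output we call $b$. Complementing all bits maps trajectories of the timer to trajectories of its dual, and it preserves the uniform distribution. So the dual timer satisfies Lemma 3 with the values $0$ and $1$ exchanged and with the same $T$.

## 3. Proof of the Theorem

Put $\delta=(1-p)/4$. Since $\binom{k}{\lfloor k/2\rfloor}\ge 2^k/(k+1)$ and $c<2$, we can fix $k$ such that
$$q:=\binom{k}{\lfloor k/2\rfloor}-2>c^{\,k+4}.\tag{3}$$
Identify the $q+2$ symbols of $\Sigma$ with the words in $\{0,1\}^k$ that have exactly $\lfloor k/2\rfloor$ ones.

**The feedback function.** For $\alpha\in\Sigma$ and $x\in\{0,1\}^k$, let $M_\alpha(x)=\bigwedge_{i:\,\alpha_i=1}x_i$. If $x\in\Sigma$, then $M_\alpha(x)=1$ exactly when $x=\alpha$, because $x$ and $\alpha$ have equally many ones. Hence for $x,y\in\Sigma$ the formula
$$g_i(x,y)=\bigvee_{\alpha,\beta\in\Sigma:\ G(\alpha,\beta)_i=1}\big(M_\alpha(x)\wedge M_\beta(y)\big)$$
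gives the $i$th bit of $G(x,y)$. The disjunction is nonempty because $G$ is onto. Define $H=(H_1,\dots,H_k)$ by
$$H_i(x,y,a,b)=\begin{cases}g_i(x,y)\vee a&\text{if the $i$th bit of $\#$ is }1,\\ g_i(x,y)\wedge b&\text{if the $i$th bit of $\#$ is }0.\end{cases}$$
Then
$$H(x,y,1,0)=\#\qquad\text{for all }x,y\in\{0,1\}^k,\tag{4}$$
$$H(x,y,0,1)=G(x,y)\qquad\text{for all }x,y\in\Sigma.\tag{5}$$
Take the circuit for $H$ from Lemma 1. Let $d$ be its delay and $R_0$ its block of $k$ output nodes.

**The network.** Let $n\ge d+2$. Add blocks $R_1,\dots,R_{n-d}$ of $k$ nodes each, with the bitwise rules $R_j\leftarrow R_{j-1}$. Add a timer and a dual timer with parameters $\delta$ and $n$. Feed the circuit for $H$ with the inputs
$$(R_{n-d},\ R_{n-d-1},\ a,\ b).$$
This uses $(k+4)n+K$ nodes, where $K$ does not depend on $n$.

Given a large $N$, take $n=\lfloor (N-K)/(k+4)\rfloor$. Bring the number of nodes up to exactly $N$ by attaching a chain of COPY nodes to $a$. Each node of a block is read at most once by the next block and at most once by the circuit. The node $a$ is read at most twice and $b$ once. So this is a network in our sense.

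**The dynamics.** Let $E$ be the set of initial states for which both timers behave as in Lemma 3 and its dual. Then $\Pr(E)>1-2\delta$. Start in $E$, and put
$$\sigma_s=R_0(T+d+s)\qquad(s\ge0).$$
Thus $\sigma_s$ is the value of $H$ on the circuit's inputs at time $T+s$.

If $s<n$, then $(a,b)=(1,0)$ at that time. So $\sigma_s=\#$ by (4), whatever the blocks contain.

If $s\ge n$, then $(a,b)=(0,1)$ at that time. Since $R_j(t)=R_0(t-j)$ for $t\ge j$, the other two inputs are
$$R_{n-d}(T+s)=\sigma_{s-n},\qquad R_{n-d-1}(T+s)=\sigma_{s-n+1}.$$
By (5) and induction, $\sigma_s=G(\sigma_{s-n},\sigma_{s-n+1})\in\Sigma$.

So for every initial state in $E$, the sequence $(\sigma_s)$ is exactly the sequence (1).

**Coalescence.** Any two trajectories starting in $E$ agree on $R_0$ from time $T+d$ on. They also eventually agree on the two timers, which become all $0$ and all $1$ respectively. The remaining nodes form an acyclic circuit fed by $R_0$ and the timers, so the trajectories eventually agree everywhere. Two random initial states both lie in $E$ with probability greater than $1-4\delta=p$. Hence the network is $p$-coalescent.

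**Cycle length.** Let $P$ be the length of the cycle reached from $E$. Then $\sigma_{s+P}=\sigma_s$ for all large $s$, so $P\ge q^{n-1}$ by Lemma 2. Since $N<(k+4)(n+1)+K$,
$$\frac{P}{c^N}>\Big(\frac{q}{c^{k+4}}\Big)^{n-1}c^{-2(k+4)-K}.$$
By (3), the right side exceeds $1$ for all large $N$. As $\Pr(E)>p$, the network is $p$-$c$-chaotic. ∎

## 4. Explicit rates

Letting the two constants $k$ and $m$ grow with $N$ gives a quantitative form of the Theorem.

**Corollary.** *For all large $N$ there is an $N$-node network in which the trajectories of all but a fraction $O(1/\log N)$ of the initial states merge and enter a cycle of length at least $2^{N-O(N\log\log N/\log N)}$.*

*Proof.* Use the same construction with $k=m=\lfloor\frac15\log_2N\rfloor$ and $q=\binom{k}{\lfloor k/2\rfloor}-2$. The probability that one of the timers fails is at most $56/m=O(1/\log N)$.

For formulas with $L$ occurrences of variables in total, the proof of Lemma 1 gives delay $O(L)$ and $O(L^2)$ nodes. Both $H$ and the threshold formula have $L=O(k^24^k)$. So $d$ and $|K|$ are $O(N^{4/5}\log^4N)$, and $n\ge d+2$ for large $N$. Since $\log_2q\ge k-O(\log k)$, Lemma 2 gives
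$$\log_2P\ \ge\ \Big(\frac{N-K}{k+4}-2\Big)\log_2q\ \ge\ N-O\Big(\frac{N\log k}{k}\Big).\qquad∎$$
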